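\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Irrationality measures for billiard numbers]
{Irrationality measures for real numbers generated by billiards and toral translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for a real number to have a finite irrationality measure which only requires repetitions of logarithmic length in its expansion. We deduce that, in a cube of dimension at least three, almost no billiard direction generates a Liouville number, whereas in the square almost every direction does.
\end{abstract}

\maketitle

\section{Introduction}

When the digits of a real number obey a simple rule, one hopes to read from this rule how well the number is approximated by rationals. Long periodic stretches of digits produce good approximations. It is much harder to show that there are no better ones, since the expansion of $p/q$ need not display any periodicity before a rank far larger than $\log q$.

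This difficulty is well understood for expansions of linear complexity, that is, with $O(n)$ distinct blocks of length $n$. The model case is that of the Sturmian words, which record the sides hit by a billiard trajectory in a square. The corresponding numbers are transcendental \cite{FM}, and they are Liouville numbers exactly when the slope has unbounded partial quotients \cite{Komatsu,AB}. Automatic numbers are never Liouville numbers \cite{AC}. Adamczewski and Bugeaud \cite{AB} treated all expansions of linear complexity, and Peltom\"aki \cite{Peltomaki} extended the Sturmian dichotomy to regular episturmian words. These works rely on repetitions whose length is proportional to their position. The recent refinement of Nguyen \cite{Nguyen} allows such repetitions to be interrupted a bounded number of times.

The geometric generalization of Sturmian words lies outside this framework. A typical billiard word in a three-dimensional cube has $n^2+n+1$ blocks of length $n$ \cite{AMST}, and the complexity has order $n^{d-1}$ in dimension $d$ \cite{Baryshnikov}. Are the corresponding real numbers Liouville numbers, as they almost always are in the square? To our knowledge, for $d\geq3$, not one direction with rationally independent coordinates was known to give a finite irrationality measure.

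The purpose of this paper is to answer this question for almost all directions, and for explicit ones such as $(1,\sqrt[3]2,\sqrt[3]4)$. The answer is the opposite of the planar one. We replace a single long repetition by a large number of very short ones, arranged in a triangular pattern. The method also applies to codings of toral translations by polytopes and to some sparse series.

\medskip

The results are stated in Section \ref{res}, and the criterion behind them in Section \ref{ladders}. Section \ref{back} collects what we need on billiard words and lattices. The main proofs occupy Section \ref{proofs}. In Section \ref{smooth} we obtain an explicit measure for series over smooth numbers. Section \ref{remarks} shows that some directions must be excluded and lists what remains open.

\section{Main results}\label{res}

The irrationality measure $\mu(\xi)$ of an irrational number $\xi$ is the infimum of the exponents $\tau$ such that $\vert\xi-p/q\vert\geq q^{-\tau}$ for all integers $p$ and all large $q$. The Liouville numbers are those with $\mu(\xi)=+\infty$. Throughout, $b\geq2$ is an integer and $\Vert\cdot\Vert$ is the distance to the nearest integer.

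Consider a billiard trajectory in $[0,1]^d$ with direction $\omega\in(0,+\infty)^d$ which never hits two faces at once. Give the label $k$ to the two faces orthogonal to the $k$-th axis, and let $w_1w_2\ldots$ be the labels of the faces successively hit. A \emph{billiard number of direction $\omega$} is a number
$$\xi=\sum_{n\geq1}\frac{\chi(w_n)}{b^n},$$
where the starting point, the base $b$ and the non-constant map $\chi$ from $\{1,\ldots,d\}$ to $\{0,\ldots,b-1\}$ are arbitrary. We call $\omega$ \emph{badly approximable} if $\vert m\cdot\omega\vert\gg\vert m\vert^{-(d-1)}$ for all non-zero $m\in\Z^d$.

\begin{theo}\label{billiard}
Let $d\geq3$. For almost every direction $\omega$, and for every badly approximable direction $\omega$, all billiard numbers of direction $\omega$ are irrational and have a finite irrationality measure.
\end{theo}

By taking norms, one sees that a basis of a real number field of degree $d$ is badly approximable. Thus the directions $(1,\sqrt[3]2,\sqrt[3]4)$ and $(1,\sqrt2,\sqrt3,\sqrt6)$ never generate a Liouville number.

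Sturmian words are also codings of rotations of the circle. Our second result deals with codings of translations in higher dimension.

\begin{theo}\label{polytope}
Let $D\geq2$ and let $P\subset(0,1)^D$ be a compact convex polytope with non-empty interior. For almost every $\alpha\in\R^D$, for every $x\in\R^D$ and every $b$, the number
$$\sum_{\substack{n\geq1\\ x+n\alpha\in P+\Z^D}}\frac1{b^n}$$
is irrational and has a finite irrationality measure.
\end{theo}

In simpler situations the method gives explicit bounds.

\begin{theo}\label{units}
Let $\Pi$ be a product of $k\geq1$ distinct primes, and let $\xi$ be the sum of $b^{-n}$ over the positive integers $n$ whose prime factors all divide $\Pi$. Then
$$\mu(\xi)\leq2^{k+1}\Pi^2\log_2b.$$
\end{theo}

\section{Repetitions and ladders}\label{ladders}

For a sequence ${\bf a}=(a_n)_{n\geq1}$ and $h\geq1$, put $\Delta_h{\bf a}=(a_{n+h}-a_n)_{n\geq1}$. A repetition of period $h$ in ${\bf a}$ is a run of zeros in $\Delta_h{\bf a}$. In \cite{AC,AB}, a long run gives a good rational approximation, a non-zero term bounds the error from below, and having both at every scale yields an irrationality measure. We keep this use of a non-zero term at every scale, but we only ask for short runs.

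Let ${\bf c}=(c_n)_{n\geq1}$ be a sequence of integers. A \emph{ladder} of ${\bf c}$ with \emph{foot} $n_0$ and $L$ \emph{rungs} is a list $g_1,\ldots,g_L$ of integers in $[0,n_0)$, not necessarily increasing, such that:
\begin{itemize}
\item[(i)] $c_{n_0}\neq0$;
\item[(ii)] $c_{n_0+g_j-g_i+\ell}=0$ whenever $1\leq i\leq j\leq L$, $0\leq\ell\leq\log_2(4L)$ and $(j-i,\ell)\neq(0,0)$.
\end{itemize}
These conditions force the $g_j$ to be distinct, and they remain true when some rungs are removed. The name is borrowed from the similar triangular configurations of model theory.

\begin{theo}\label{criterion}
Let ${\bf a}$ take its values in $\{0,\ldots,b-1\}$, and put $\xi=\sum_{n\geq1}a_nb^{-n}$. Suppose that there is a constant $C$ such that, for every large $L$, either ${\bf a}$ or some $\Delta_h{\bf a}$ with $h\leq CL$ has a ladder with $L$ rungs and foot at most $CL$. Then $\xi$ is irrational and
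$$\mu(\xi)\leq3C\log_2b.$$
If the ladders all belong to ${\bf a}$ itself, $3C$ may be replaced by $2C$.
\end{theo}

Our rungs will be taken in Bohr sets, that is, sets on which finitely many characters are nearly constant. By the usual pigeonhole argument, these sets have positive density when the number of characters is bounded. The characters will vary slowly, and this provides the runs required in (ii).

\section{Billiard words, lattices and equidistribution}\label{back}

\noindent{\it Events and inversions}. We normalize $\omega_1=1$ and put $\lambda_k=1/\omega_k$. Unfolding the trajectory shows that the faces labelled $k$ are hit at the positive times of the form
$$t(k,i)=x_k+i\lambda_k,\qquad i\in\Z,$$
where $x_k$ depends on the starting point. We call $e=(k,i)$ an \emph{event of type $k$}. If $t(e)>0$, its rank $\rk(e)$ is the number of events occurring in $(0,t(e)]$. Thus $w_n$ is the type of the event of rank $n$. For $s\in\Z^d$ we write
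$$e+s=(k,i+s_k),\qquad\sigma(s)=s_1+\cdots+s_d,\qquad u_k(s)=s_1-s_k\lambda_k.$$

Fix $r\in\Z^d$ with positive coordinates such that all the numbers
$$\delta_{kl}=r_k\lambda_k-r_l\lambda_l=u_l(r)-u_k(r)$$
lie in $[-1,1]$, and put $h=\sigma(r)$. If $e$ and $f$ have types $k$ and $l$, then $t(e+r)-t(f+r)=t(e)-t(f)+\delta_{kl}$. We say that $e$ and $f$ are \emph{inverted} if adding $r$ reverses their order, that is, if $t(e)-t(f)$ lies strictly between $0$ and $-\delta_{kl}$.

\begin{lem}\label{inv}
Let $t(e)>1$. If $e$ is inverted with $I^+$ later events and $I^-$ earlier ones, then
$$\rk(e+r)=\rk(e)+h+I^+-I^-.$$
In particular, if $e$ has rank $n$ and is inverted with no event, then $w_{n+h}=w_n$.
\end{lem}

\begin{proof}
Up to an additive constant, $\rk(e)$ is the sum over $l$ of the largest $i$ with $t(l,i)\leq t(e)$. This inequality is equivalent to $t(l,i+r_l)\leq t(e+r)$, except when $e$ and $(l,i)$ are inverted.
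\end{proof}

\noindent{\it Lattices and boxes}. A box is a product of intervals $[0,X_i]$.

\begin{lem}\label{box}
Let $\Gamma\subset\R^d$ be a lattice of covolume $V$ which meets every translate of a box $B$. Then:
\begin{itemize}
\item[\rm(a)] $\operatorname{vol}(B)\geq V$;
\item[\rm(b)] a translate of $KB$ contains at most $(K+1)^d\operatorname{vol}(B)/V$ points of $\Gamma$;
\item[\rm(c)] a non-zero linear form which is integral on $\Gamma$ has oscillation at least $1$ on $B$.
\end{itemize}
\end{lem}

\begin{proof}
The mean number of lattice points in a translate of a set is its volume divided by $V$, which gives (a). Any translate of $KB$ can be moved into any translate of $(K+1)B$ by a vector of $\Gamma$, which gives (b). If (c) failed, the form would take no integral value on some translate of $B$.
\end{proof}

\noindent{\it Multiple equidistribution}. Let $X$ be the space of unimodular lattices in $\R^{D+1}$, with its invariant probability measure. For $\alpha,{\bf t}\in\R^D$, put
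$$\Lambda_\alpha=\{(q\alpha+p,q):p\in\Z^D,\ q\in\Z\},\qquad
g_{\bf t}=\operatorname{diag}(e^{t_1},\ldots,e^{t_D},e^{-t_1-\cdots-t_D}).$$
Let $\mathcal N(\varphi)$ be the supremum norm of $\varphi\in C_c^\infty(X)$ and of its derivatives along a basis of $\mathfrak{sl}_{D+1}(\R)$, up to a fixed sufficiently large order. The following special case of \cite[Theorem 1.1]{BG} is the only deep result that we use. It is not needed for badly approximable directions.

\begin{theo}[Bj\"orklund \& Gorodnik]\label{BG}
For every $r\geq1$ there are $C_r,\eta_r>0$ such that, for all $\varphi_1,\ldots,\varphi_r\in C_c^\infty(X)$ and all ${\bf t}_1,\ldots,{\bf t}_r\in(0,+\infty)^D$,
$$\left\vert\int_{[0,1]^D}\prod_{i=1}^r\varphi_i(g_{{\bf t}_i}\Lambda_\alpha)\,d\alpha-\prod_{i=1}^r\int_X\varphi_i\right\vert\leq C_re^{-\eta_rT}\prod_{i=1}^r\mathcal N(\varphi_i),$$
where $T$ is the minimum of the coordinates of the ${\bf t}_i$ and of the distances $\vert{\bf t}_i-{\bf t}_j\vert$, $i\neq j$.
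\end{theo}

\section{Proof of the main results}\label{proofs}

We begin with the criterion.

\begin{proof}[Proof of Theorem \ref{criterion}]
Let ${\bf c}$ be a sequence of integers with $\vert c_n\vert\leq b-1$, having a ladder with foot $n_0$ and rungs $g_1,\ldots,g_L$. Put $\eta=\sum_{n\geq1}c_nb^{-n}$. We claim that
\begin{equation}\label{basic}
\left\vert\eta-\frac pq\right\vert\geq\frac1{2b^{2n_0}}\qquad(p\in\Z,\ 1\leq q<2^L).
\end{equation}

Two of the $2^L$ subset sums of the numbers $b^{g_j}$ are congruent modulo $q$. Hence $q$ divides $Q=\sum_j\varepsilon_jb^{g_j}$ for some $\varepsilon_j\in\{-1,0,1\}$, not all zero. Let $i$ be the least index with $\varepsilon_i\neq0$, and put $A=b^{n_0-1-g_i}Q$. This is a multiple of $q$, and $\vert A\vert<b^{2n_0-1}$. Moreover,
$$A\eta\equiv\sum_{j\geq i}\varepsilon_j\sum_{\ell\geq0}\frac{c_{n_0+g_j-g_i+\ell}}{b^{\ell+1}}\pmod1.$$
Let $y=\lfloor\log_2(4L)\rfloor$, so that $b^y\geq2L$. The only non-zero term with $\ell\leq y$ is $\varepsilon_ic_{n_0}/b$, and its distance to $\Z$ is at least $1/b$. The terms with $\ell>y$ contribute at most $Lb^{-y-1}\leq1/(2b)$ in modulus. Since $Ap/q$ is an integer, we get
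$$\vert A\vert\,\vert\eta-p/q\vert\geq\Vert A\eta\Vert\geq\frac1{2b},$$
which proves (\ref{basic}).

If ${\bf c}={\bf a}$, then $\eta=\xi$. If ${\bf c}=\Delta_h{\bf a}$, then $\eta-(b^h-1)\xi$ is an integer, so (\ref{basic}) gives $\vert\xi-p/q\vert\geq b^{-h-2n_0}/2$. It remains to take $L=\lfloor\log_2q\rfloor+1$. As $p/q$ need not be in lowest terms, this also shows that $\xi$ is irrational.
\end{proof}

The next lemma explains why the planar case is exceptional. For almost every $\alpha$, there are scales at which $\Lambda_\alpha$ is poorly distributed with respect to boxes of a given shape. When $D\geq2$, we are free to change the shape. Multiple equidistribution is used in a similar way in multiplicative Diophantine approximation; see \cite{BFK}.

\begin{lem}\label{wall}
Let $D\geq2$ and $A\in\operatorname{SO}(D)$. There is a constant $C$ with the following property. For almost every $\alpha$ and every large $N$, there are $U,W>0$ with
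$$(\log N)^8U\leq W\leq N^{-1/(2D)},\qquad NUW^{D-1}\leq C,$$
such that the lattice $\{(A(q\alpha+p),q):p\in\Z^D,\ q\in\Z\}$ meets every translate of $[0,U]\times[0,W]^{D-1}\times[0,N]$.
\end{lem}

\begin{proof}
We identify $A$ with $\operatorname{diag}(A,1)$ and put
$$G_k=g_{(k/D,\ldots,k/D)},\qquad F_s=g_{((D-1)s,-s,\ldots,-s)}.$$
Note that $A$ commutes with $G_k$. Fix a real $\varphi\in C_c^\infty(X)$ with integral $1$, and let $\psi=1-\varphi$. For an integer $k\geq1$, put $J=\lfloor k^{1/3}\rfloor$ and
$$\Psi_k=\Bigl(\frac1J\sum_{j=1}^J\psi\circ F_{jJ}\Bigr)^{12}.$$

Let $r\leq12$, let $j_1,\ldots,j_r$ be distinct integers, and let $\varphi_1,\ldots,\varphi_r$ belong to $\{\varphi,\varphi^2,\ldots,\varphi^{12}\}$. Apply Theorem \ref{BG} to the matrices $F_{j_iJ}G_{k'}$ and let $k'$ tend to infinity. The case $r=1$ identifies the limit, and we obtain
$$\int_X\prod_i\varphi_i\circ F_{j_iJ}=\prod_i\int_X\varphi_i+O(e^{-\eta J})$$
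for some $\eta>0$. By multilinearity, the same holds for powers of $\psi$. Now expand $\Psi_k$. Since $\int_X\psi=0$, a product in which some index occurs exactly once has integral $O(e^{-\eta J})$. There are $O(J^6)$ other products. Hence $\int_X\Psi_k\ll J^{-6}\ll k^{-2}$.

The function $1-\Psi_k\circ A$ lies in $C_c^\infty(X)$. Its norm $\mathcal N$ is $e^{O(J^2)}$, because the adjoint action of each $F_{jJ}$ has norm $e^{O(J^2)}$. Theorem \ref{BG} with $r=1$ thus gives
$$\int_{[0,1]^D}\Psi_k(AG_k\Lambda_\alpha)\,d\alpha\ll k^{-2}+e^{O(k^{2/3})-\eta_1k/D}\ll k^{-2}.$$
By the Borel--Cantelli lemma, for almost every $\alpha$ and all large $k$ we have $\Psi_k(AG_k\Lambda_\alpha)\neq1$. Then $F_sG_kA\Lambda_\alpha$ lies in the support of $\varphi$ for some $s\in[J,J^2]$.

By compactness, there is $C_0$ such that every lattice in this support meets every translate of $[0,C_0]^{D+1}$. Given $N$, it suffices to take
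$$k=\lfloor\log(N/C_0)\rfloor,\qquad U=C_0e^{-k/D-(D-1)s},\qquad W=C_0e^{-k/D+s}.\qedhere$$
\end{proof}

We now build ladders in billiard words.

\begin{prop}\label{main}
Let $d\geq3$ and $\Gamma=\{(u_2(s),\ldots,u_d(s),s_1):s\in\Z^d\}$. Suppose that there are $C,\kappa>0$ such that, for every large $N$, one can find $U$ and $W$ with
$$0<U\leq W\leq N^{-\kappa},\qquad NUW^{d-2}\leq C,$$
for which $\Gamma$ meets every translate of $[0,U]\times[0,W]^{d-2}\times[0,N]$. Then every billiard number of direction $\omega$ with $\chi(1)\neq\chi(2)$ is irrational and has a finite irrationality measure.
\end{prop}

\begin{proof}
Put $a_n=\chi(w_n)$. By Theorem \ref{criterion}, it is enough to find, for every large $N$, an integer $h\ll N$ and a ladder of $\Delta_h{\bf a}$ with foot $\ll N$ and $\gg N$ rungs. The implied constants will never depend on $N$.

\medskip

\noindent{\it Step 1: the length of the runs}. For $m,s\in\Z^d$ we have
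$$m\cdot s=(m\cdot\omega)s_1-\sum_{k\geq2}m_k\omega_ku_k(s).$$
If $m\neq0$, Lemma \ref{box}(c) gives $\vert m\cdot\omega\vert N+N^{-\kappa}\sum_k\vert m_k\vert\omega_k\geq1$ for every large $N$. Hence $\vert m\cdot\omega\vert\gg\vert m\vert^{-1/\kappa}$. There is therefore $\gamma\geq1$ such that, for $k\neq l$ and $Y$ large, $\omega_l/\omega_k$ has a convergent whose denominator lies in $[Y,Y^\gamma]$.

Choose a convergent of $\omega_2$ with denominator $q\in[W^{-1/(4\gamma^2)},W^{-1/(4\gamma)}]$, and put $M=q-3$. The law of best approximation gives
\begin{equation}\label{best}
\Vert i\omega_2\Vert>\frac1{2q}\qquad(0<\vert i\vert\leq M+2).
\end{equation}
Lemma \ref{box}(a) shows that $W\gg N^{-1/(d-1)}$. Thus $M=o(N)$, $MU\to0$ and $M/\log N\to+\infty$.

\medskip

\noindent{\it Step 2: the period and the foot}. By assumption, there is $r\in\Z^d$ with
$$N\leq r_1\leq2N,\qquad-4U\leq u_2(r)\leq-3U,\qquad0\leq u_k(r)\leq W\quad(k\geq3).$$
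Put $h=\sigma(r)\ll N$. Inversions will refer to this vector. Two inverted events are at most $5W$ apart.

There is also $p\in\Z^d$ such that $t_0=t(1,p_1)$ and the numbers $v_k=t_0-t(k,p_k)=x_1-x_k+u_k(p)$ satisfy
$$2N\leq t_0\leq3N,\qquad U\leq v_2\leq2U,\qquad0\leq v_k-22(k-2)W\leq W\quad(k\geq3).$$
Let $n_0\ll N$ be the rank of $(1,p_1)$.

\medskip

\noindent{\it Step 3: slow characters}. Let $k<l$ with $(k,l)\neq(1,2)$, and put $v=v_l-v_k$, so that $20W\leq v\leq23dW$. Take a convergent of $\omega_l/\omega_k$ with denominator $q'\in[W^{-1/(2\gamma)},W^{-1/2}]$. Any $q'$ consecutive integers include one, say $m$, with $\Vert m\omega_l/\omega_k\Vert\leq2/q'$. As $q'=o(1/v)$, we can find integers $m$ and $m'$ such that
$$\frac13\leq m\omega_lv\leq\frac12,\qquad\theta_{kl}:=m\omega_l-m'\omega_k=O(1/q')=o(1/q).$$

Suppose that an event of type $k$ at time $t$ is inverted with an event of type $l$ at time $t'$. Both $\omega_k(t-t_0+v_k)$ and $\omega_l(t'-t_0+v_l)$ are integers, so
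$$\theta_{kl}(t-t_0+v_k)\equiv m\omega_l(t-t')-m\omega_lv\pmod1.$$
Since $\vert t-t'\vert\leq5W\leq v/4$, it follows that
\begin{equation}\label{phase}
\Vert\theta_{kl}(t-t_0+v_k)\Vert\geq\frac13-\frac18>\frac15.
\end{equation}

\medskip

\noindent{\it Step 4: many runs}. Put $\varepsilon=\frac1{20}\min_k\lambda_k$. Apply the pigeonhole principle to the vectors $s$ with $0\leq s_1\leq N$ and $s_k=\lfloor s_1\omega_k\rfloor$. It gives a set $S$ of $\gg N/M$ of them such that every $s\in S-S$ satisfies
$$\vert u_2(s)\vert\leq\frac\varepsilon M,\qquad\vert u_k(s)\vert\leq\varepsilon\quad(k\geq3),\qquad\Vert\theta_{kl}s_1\Vert\leq\frac1{10},$$
for all the pairs $(k,l)$ of Step 3.

Fix $s\in S-S$ and put $t_s=t_0+s_1\geq N$. The event $e_k(s)=(k,p_k+s_k)$ occurs at time $t_s-v_k-u_k(s)$, which is within $2\varepsilon$ of $t_s$. Since $4\varepsilon<\min_k\lambda_k$, the last of the events $e_1(s),\ldots,e_d(s)$ has rank $n_0+\sigma(s)$.

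We claim that $\{e_1(s),e_2(s)\}$ is the only pair which can be inverted and have a member occurring in $[t_s-1,t_s+M]$. Indeed, for such a pair with types $(k,l)\neq(1,2)$, the left-hand side of (\ref{phase}) would be at most
$$\Vert\theta_{kl}s_1\Vert+(M+3)\vert\theta_{kl}\vert\leq\frac1{10}+o(1),$$
which is impossible. For a pair $(1,p_1+s_1+i)$, $(2,p_2+s_2+j)$, we have $\vert i\vert\leq M+2$ and
$$0<v_2+u_2(s)+i-j\lambda_2<4U.$$
Hence $\vert i-j\lambda_2\vert\leq2\varepsilon/M$, so that $\vert i\omega_2-j\vert\leq1/(10M)$. Then (\ref{best}) forces $i=j=0$, as claimed.

The $M$ events which follow $e_1(s),\ldots,e_d(s)$ occur in $(t_s,t_s+M]$. By Lemma \ref{inv},
\begin{equation}\label{run}
a_{n+h}=a_n\qquad\text{for }n=n_0+\sigma(s)+\ell,\quad s\in S-S,\quad1\leq\ell\leq M.
\end{equation}
For $s=0$, the events $e_2(0)$ and $e_1(0)$ have ranks $n_0-1$ and $n_0$. They are inverted with each other and with nothing else. Thus $e_2(0)+r$ has rank $n_0+h$, and
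\begin{equation}\label{foot}
a_{n_0+h}=\chi(2)\neq\chi(1)=a_{n_0}.
\end{equation}

\medskip

\noindent{\it Step 5: ordering the rungs}. Let $s\in S-S$ and $n=n_0+\sigma(s)$, and suppose that $a_{n+h}\neq a_n$. The last of the events $e_k(s)$ is then inverted with some event. By Step 4, it is $e_1(s)$, and it is inverted with $e_2(s)$. Therefore
$$0<v_2+u_2(s)<4U,\qquad u_k(s)>-v_k\quad(k\geq3).$$
If in addition $u_3(s)+\cdots+u_d(s)\leq0$, then $s$ belongs to
$$E=\{s\in\Z^d:\vert s_1\vert\leq N,\ \vert u_2(s)\vert\leq4U,\ \vert u_k(s)\vert\leq23d^2W\ (k\geq3)\}.$$
By Lemma \ref{box}(b), $E$ has $O(1)$ elements. A greedy choice therefore gives $S'\subset S$ with $\#S'\gg N/M$ and $(S'-S')\cap E=\{0\}$. List $S'$ so that $u_3+\cdots+u_d$ is non-increasing. We have shown that
\begin{equation}\label{order}
a_{n+h}=a_n\qquad\text{for }n=n_0+\sigma(s'-s),\text{ if $s$ is listed before $s'$.}
\end{equation}

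Take as rungs the integers $\sigma(s)+j$ with $s\in S'$ and $0\leq j\leq M/2$. Order them first by increasing $j$, and then according to the list of $S'$. They lie in $[0,n_0)$, because $\sigma(s)\leq N\sum_k\omega_k$ and $n_0\geq2N\sum_k\omega_k-d$. Their number $L$ satisfies $L\gg N$ and $\log_2(4L)\leq M/2$.

Condition (i) is (\ref{foot}). The indices in condition (ii) have the form $n_0+\sigma(s'-s)+(j'-j+\ell)$ with $0\leq j'-j+\ell\leq M$. They are covered by (\ref{run}) if $j'-j+\ell\geq1$, and by (\ref{order}) otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{billiard}]
Null sets and badly approximable directions are preserved by permutations of the coordinates. We may thus assume that $\chi(1)\neq\chi(2)$ and $\omega_1=1$. Put $D=d-1$ and $\alpha=(\omega_2,\ldots,\omega_d)$. Since $u_k(s)=\lambda_k(s_1\omega_k-s_k)$, the lattice $\Gamma$ is the image of $\Lambda_\alpha$ by a fixed diagonal matrix. For almost every $\alpha$, the hypothesis of Proposition \ref{main} follows from Lemma \ref{wall}, with $A$ the identity, after multiplying $U$ and $W$ by $\max_k\lambda_k$.

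Now let $\omega$ be badly approximable, and let $G_k$ be as in the proof of Lemma \ref{wall}. The dual lattice of $G_k\Lambda_\alpha$ consists of the vectors
$$\bigl(e^{-k/D}m,\ e^k(m_0-m\cdot\alpha)\bigr),\qquad m\in\Z^D,\ m_0\in\Z.$$
The non-zero ones have length bounded below, uniformly in $k\geq0$. By Mahler's compactness criterion, the lattices $G_k\Lambda_\alpha$ stay in a compact set. The hypothesis of Proposition \ref{main} then holds with $U=W\asymp N^{-1/D}$.
\end{proof}

For polytopes, the slow characters come from the following lemma. Call $\mathcal M\subset\Z^D$ \emph{thick} if it has $\gg R$ elements of norm at most $R$, for $R$ large.

\begin{lem}\label{slow}
Let $\mathcal M$ be thick. For almost every $\alpha$ and every large $R$, every arc of $\R/\Z$ of length $R^{-1/4}$ contains a point $m\cdot\alpha$ with $m\in\mathcal M$ and $\vert m\vert\leq R$.
\end{lem}

\begin{proof}
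For an integer $j\neq0$, the mean of $e^{2\pi ijm\cdot\alpha}$ over these $m$ has norm $O(R^{-1/2})$ in $L^2([0,1]^D)$. By the Erd\H os--Tur\'an inequality, the discrepancy of the points $m\cdot\alpha$ has mean $O(R^{-1/2}\log R)$. It is thus smaller than $(2R)^{-1/4}$ outside a set of measure $O(R^{-1/4}\log R)$. Apply the Borel--Cantelli lemma along the powers of $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polytope}]
Let $a_n=1$ if $x+n\alpha\in P+\Z^D$, and $a_n=0$ otherwise. The integral translates of $P$ are disjoint. After translating $P$ and $x$, we may assume that $0$ is a vertex of $P$.

\medskip

\noindent{\it Step 1: data depending only on $P$}. Fix a facet $\Phi$ containing $0$, with inner unit normal $\nu_0$, and a point $z^*$ in its relative interior. Choose $K$ such that $K\nu\cdot z^*\geq101D$ for the inner unit normal $\nu$ of every other facet containing $0$. Since $0$ is a vertex, there is $m^*\in\Z^D$ with $m^*\cdot z\geq(D+1)\vert z\vert$ on $P$. Choose $\rho>0$ such that $(\vert m^*\vert+2D)\rho\leq1/100$, and such that every facet meeting the ball $\vert z\vert\leq\rho$ contains $0$.

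For a unit vector $\nu$, let $\mathcal T_\nu$ be the set of integer vectors within distance $D$ of the line $\R\nu$. It is thick, and $\vert m\cdot z\vert\leq D\vert z\vert$ if $m\in\mathcal T_\nu$ and $z\perp\nu$.

Let $z_0$ be a point of a facet with normal $\nu$, with $\vert z_0\vert\geq\rho$. As $z_0\notin\Z^D$, some $m'\in\Z^D$ satisfies $\Vert m'\cdot z_0\Vert\geq1/3$. The set
$$\mathcal M=\{m\in\mathcal T_\nu\cup(\mathcal T_\nu+m'):\Vert m\cdot z_0\Vert\geq1/6\}$$
contains $m$ or $m+m'$ for every $m\in\mathcal T_\nu$, so it is thick. For all $z$ in some neighbourhood of $z_0$ in this facet, we have $\Vert m\cdot z\Vert\geq1/8$ for every $m\in\mathcal M$. By compactness, $\{z\in\partial P:\vert z\vert\geq\rho\}$ is covered by finitely many sets $Z_i$, with thick sets $\mathcal M_i$ such that
\begin{equation}\label{far}
\Vert m\cdot z\Vert\geq1/8\qquad(m\in\mathcal M_i,\ z\in Z_i).
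\end{equation}

We now take $\alpha$ satisfying three conditions, each of which holds almost everywhere. The first is the conclusion of Lemma \ref{wall}, for a matrix $A$ with first row $\nu_0$. The second is the conclusion of Lemma \ref{slow}, for the sets $\mathcal M_i$ and the sets $\mathcal T_\nu$ attached to the facets. The third is that $\Vert e\alpha_1\Vert\gg e^{-2}$ for all integers $e\geq1$.

\medskip

\noindent{\it Step 2: the period and the foot}. Let $N$ be large, let $U$ and $W$ be given by Lemma \ref{wall}, and put $R=(\log N)^8$. Then $RU\leq W$ and $RW\to0$. There are integers $h\in[N,2N]$ and $n_0\in[2N,3N]$, and vectors $\delta\equiv h\alpha$ and $\zeta\equiv x+n_0\alpha$ modulo $\Z^D$, such that
$$-4U\leq\nu_0\cdot\delta\leq-3U,\qquad\vert\delta\vert\leq DW,$$
$$U\leq\nu_0\cdot\zeta\leq2U,\qquad\vert\zeta-KWz^*\vert\leq DW.$$
For the other facets containing $0$ we have $\nu\cdot\zeta\geq100DW$. Hence $a_{n_0}=1$, while $a_{n_0+h}=0$.

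If $a_{n+h}\neq a_n$, the segment from $x+n\alpha$ to $x+n\alpha+\delta$ meets $\partial P+\Z^D$. Thus $e=n-n_0$ satisfies
\begin{equation}\label{cross}
e\alpha\equiv z-\tau\delta-\zeta\pmod{\Z^D}\qquad\text{for some }z\in\partial P,\ \tau\in[0,1].
\end{equation}

\medskip

\noindent{\it Step 3: slow characters}. Call $m\in\Z^D$ \emph{slow} if $m\cdot\alpha$ is congruent modulo $1$ to a number in $[-2(\log N)^{-2},0)$. Using Lemma \ref{slow}, we choose a bounded number of slow vectors, of three kinds.

(a) For each $i$, take a slow $m\in\mathcal M_i$ with $\vert m\vert\leq R$. If (\ref{cross}) holds with $z\in Z_i$, then (\ref{far}) gives $\Vert em\cdot\alpha\Vert\geq1/8-O(RW)>1/9$.

(b) For each facet $\Phi'\neq\Phi$ containing $0$, with normal $\nu$, let $m'$ be an integer vector nearest to $\nu/(2\nu\cdot\zeta)$. Take a slow $m=m'+m''$ with $m''\in\mathcal T_\nu$ and $\vert m''\vert\leq R$. Then $m\cdot\zeta=1/2+o(1)$ and $\vert m\cdot\delta\vert\leq1/100$. If (\ref{cross}) holds with $z\in\Phi'$ and $\vert z\vert\leq\rho$, then $\vert m\cdot z\vert\leq2D\rho\leq1/100$, and again $\Vert em\cdot\alpha\Vert>1/9$.

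(c) Take a slow $m_0=m^*+m''$ with $m''\in\mathcal T_{\nu_0}$ and $\vert m''\vert\leq R$. For $z\in\Phi$ with $\vert z\vert\leq\rho$, we have $\vert z\vert\leq m_0\cdot z\leq1/100$. Splitting $m''$ along $\nu_0$ and its orthogonal complement shows that $m_0\cdot\delta$ and $m_0\cdot\zeta$ are $O(RU+W)=O(W)$.

Suppose that an integer $e$ with $\vert e\vert\leq2N$ satisfies (\ref{cross}), and that
\begin{equation}\label{bohr}
\Vert em\cdot\alpha\Vert\leq1/9\ \text{ for all $m$ in (a) and (b)},\qquad em_0\cdot\alpha\in[-1/9,0]+\Z.
\end{equation}
By (a) and (b), $z\in\Phi$ and $\vert z\vert\leq\rho$. The number $m_0\cdot(z-\tau\delta-\zeta)$ then has modulus at most $1/50$, so (\ref{bohr}) forces it to be non-positive. By (c), $\vert z\vert\ll W$. The vector $z-\tau\delta-\zeta$ therefore has norm $O(W)$, and its component along $\nu_0$ is $O(U)$.

By Lemma \ref{box}(b), the set $E$ of all such integers $e$ has $O(1)$ elements. The non-zero ones satisfy $\vert e\vert\gg W^{-1/2}$, by our assumption on $\alpha_1$.

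\medskip

\noindent{\it Step 4: the ladder}. Let $\Theta$ consist of the numbers $m\cdot\alpha$ for the vectors of Step 3, together with the numbers $1/(2e)$ for $e\in E\setminus\{0\}$. It has $O(1)$ elements, and each satisfies $\Vert\theta\Vert\leq2(\log N)^{-2}$.

Cut $[0,1)$ into twenty equal intervals. There are $L\gg N$ distinct integers $g_1,\ldots,g_L$ in $[0,N)$ such that, for each $\theta\in\Theta$, all the fractional parts $\{g_j\theta\}$ lie in the same interval. Order them so that $\{g_jm_0\cdot\alpha\}$ is non-increasing.

Let $e=g_j-g_i+\ell$ be as in condition (ii). Then $\Vert e\theta\Vert\leq1/20+o(1)$ for every $\theta\in\Theta$, so $e\notin E\setminus\{0\}$. By our ordering and the slowness of $m_0$, the integer $e$ satisfies (\ref{bohr}). Moreover $e\neq0$. This is clear if $\ell=0$, and otherwise $em_0\cdot\alpha\in[-1/9,0)+\Z$. Hence (\ref{cross}) cannot hold, and $a_{n_0+e+h}=a_{n_0+e}$. We have built a ladder of $\Delta_h{\bf a}$, and Theorem \ref{criterion} applies.
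\end{proof}

\section{An explicit example: series over smooth numbers}\label{smooth}

The number $\sum_{i,j\geq0}2^{-2^i3^j}$ is transcendental, because it has too few non-zero binary digits \cite{BBCP}. However, the ratio of two consecutive exponents tends to $1$, so the measures known for lacunary series \cite{AB,Nguyen} do not apply to it. Theorem \ref{units} shows that its irrationality measure is at most $288$.

\begin{proof}[Proof of Theorem \ref{units}]
Let ${\bf a}$ be the sequence of digits of $\xi$, and let $L$ be large. Let $n_0=\Pi^s$ be the least power of $\Pi$ with $n_0\geq2^k\Pi L$, so that $n_0\leq2^k\Pi^2L$ and $a_{n_0}=1$.

For each prime $p$ dividing $\Pi$, cut $[0,1)$ into $2p$ equal half-open intervals. Sort the integers $g\in[0,n_0)$ according to the intervals containing the fractional parts $\{g/p^{s+1}\}$. There are $2^k\Pi$ classes, so one of them contains integers $g_1<\cdots<g_L$.

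Let $n=n_0+g_j-g_i+\ell$ be as in condition (ii). Then $n>n_0$, and $\ell\leq2^{s-1}$ since $L$ is large. For each $p$ dividing $\Pi$,
$$\left\Vert\frac{n_0}{p^{s+1}}\right\Vert\geq\frac1p,\qquad\left\Vert\frac{g_j-g_i}{p^{s+1}}\right\Vert<\frac1{2p},\qquad\frac\ell{p^{s+1}}\leq\frac1{2p},$$
so $p^{s+1}$ does not divide $n$. If $a_n$ were equal to $1$, then $n$ would divide $n_0$, which is absurd. Thus $g_1,\ldots,g_L$ is a ladder of ${\bf a}$, and Theorem \ref{criterion} applies with $C=2^k\Pi^2$.
\end{proof}

\section{Exceptional directions and concluding remarks}\label{remarks}

Some Diophantine condition is necessary in Theorem \ref{billiard}. The directions below form a dense $G_\delta$ set. For $d=2$, they are those whose slope has unbounded partial quotients.

\begin{prop}\label{liouville}
Suppose that $\omega_1=1,\omega_2,\ldots,\omega_d$ are linearly independent over $\Q$ and that
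$$\liminf_{q\to+\infty}\ q\max_k\Vert q\omega_k\Vert=0.$$
Then every billiard number $\xi$ of direction $\omega$ is a Liouville number.
\end{prop}

\begin{proof}
The digit $\chi(1)$ has an irrational frequency, so $\xi$ is irrational. Fix an integer $R\geq5$, and let $q$ tend to infinity along a sequence realizing the lower limit. Let $r_k$ be the integer nearest to $q\omega_k$, and put $h=\sigma(r)$. For $k\neq l$, we have $\delta_{kl}\neq0$ and $q\delta_{kl}\to0$.

Consider two inverted pairs with types $k$ and $l$, each having a member of rank at most $R^{d^2+1}h$. Their indices differ by integers $i,j\ll_Rq$ with $\vert i\lambda_k-j\lambda_l\vert\leq\vert\delta_{kl}\vert$. The right-hand side of the identity
$$\lambda_l(ir_l-jr_k)=r_k(i\lambda_k-j\lambda_l)-i\delta_{kl}$$
tends to $0$, so both sides vanish for large $q$. It follows that $\vert i\vert\leq r_k$. By Lemma \ref{inv}, the integers $n\in[h,R^{d^2+1}h]$ with $w_{n+h}\neq w_n$ are thus covered by $d(d-1)/2$ intervals of length $3h$.

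One of the intervals $[R^ih,R^{i+1}h)$, $0\leq i\leq d^2$, meets none of them. Continuing the expansion periodically from rank $R^ih$ gives a rational with denominator at most $b^{2R^ih}$, at distance at most $b^{-R^{i+1}h}$ from $\xi$. Hence $\mu(\xi)\geq R/2$, and $R$ is arbitrary.
\end{proof}

Theorem \ref{billiard} and Proposition \ref{liouville} leave a null set of directions undecided, so we do not obtain a full characterization as in the square. For instance, we do not know whether $(1,\sqrt2,\sqrt3)$ satisfies the hypothesis of Proposition \ref{main}. Our bounds also grow with $\log b$ and are surely far from the true values. Finally, the pigeonhole argument in Theorem \ref{criterion} works modulo the denominator of a rational number, and it says nothing about approximation by algebraic numbers of higher degree.

\end{document}
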